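# Commuting $C^{1,\alpha}$ vector fields with nonzero index and no common zero in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pairs of commuting vector fields on a three-manifold, in a region where one of them has nonzero Poincaré–Hopf index. Bonatti proved that such fields have a common zero if they are analytic, and Bonatti and Santiago conjectured that $C^1$ regularity is enough. We disprove this conjecture by constructing a counterexample of class $C^{1,\alpha}$ on an open subset of $\mathbb R^3$. The set where the two fields are collinear can be taken of Hausdorff dimension at most $2+\varepsilon$, whereas the conjecture is known to hold when this set lies in a closed $C^1$ surface.

## 1. Introduction

A vector field on a closed manifold of nonzero Euler characteristic must vanish somewhere. It is an old problem to decide whether the same obstruction applies to several vector fields at once, when they commute. Lima [10] proved that it does on surfaces. In dimension three the Euler characteristic of a closed manifold is always zero, so the problem has to be formulated locally, by means of the index.

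Let us recall the notions involved. Let $X$ be a continuous vector field, and $U$ a compact set such that $X\neq0$ on $\partial U$. The index $\operatorname{ind}(X,U)$ is the sum of the local degrees at the zeros in $U$ of any small perturbation of $X$ with finitely many zeros. It is additive, invariant under $C^1$ diffeomorphisms, and depends only on the values of $X$ on $\partial U$. Two $C^1$ fields $X,Y$ *commute* if $[X,Y]=0$ or, equivalently, if their local flows commute for small times.

**Question 1.** Let $X,Y$ be commuting $C^1$ vector fields on a three-manifold, and let $U$ be a compact set with $X\ne0$ on $\partial U$ and $\operatorname{ind}(X,U)\neq0$. Must $X$ and $Y$ have a common zero in $U$?

The question is due to Bonatti [3, Problème 2], who gave a positive answer for analytic fields. Hirsch [9] extended that result to abelian Lie algebras of analytic fields. A positive answer in class $C^1$ is conjectured in [4] and in [1]. The known non-analytic results rest on the study of the *collinearity locus* $\operatorname{Col}(X,Y)$, the set where $X$ and $Y$ are linearly dependent.

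**Theorem 1.1** (Bonatti–Santiago [4]). *The answer to Question 1 is positive if $\operatorname{Col}(X,Y)\cap U$ is contained in a compact $C^1$ surface without boundary.*

Alvarez, Bonatti and Santiago [1] obtained a positive answer for $C^3$ fields in two further cases: when the periodic orbits of $Y$ in the collinearity locus are partially hyperbolic, and when $Y$ preserves a transverse $C^3$ plane field. Theorem 1.1 also suggests a weaker question.

**Question 2.** Is there $\varepsilon>0$ such that the answer to Question 1 is positive whenever $\operatorname{Col}(X,Y)$ has Hausdorff dimension at most $2+\varepsilon$?

We answer both questions in the negative.

**Theorem 1.2.** *For every $\varepsilon>0$ there exist $\alpha>0$, an open set $M\subset\mathbb R^3$, a compact set $U\subset M$ and two commuting vector fields $X,Y$ of class $C^{1,\alpha}$ on $M$, such that $Y$ vanishes nowhere, $X$ does not vanish on $\partial U$, and*
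$$\operatorname{ind}(X,U)=-2,\qquad \dim_H\operatorname{Col}(X,Y)\le2+\varepsilon .$$

The fields in Theorem 1.2 are not required to be complete. This is the setting of the conjecture and of Theorem 1.1 in [4], where commutation is explicitly understood in the local sense. In [1] the conjecture is also stated without completeness, although the body of that paper assumes it. We do not decide the variant of Question 1 for complete fields, that is, for actions of $\mathbb R^2$ (see Remark 4.1).

The idea of the proof is the following. Locally $Y=\partial_t$ and $X=\xi+\mu\,\partial_t$, where $\xi$ is a planar vector field and $\mu$ is a function on the plane. We regard the value of $\mu$ at a zero of $\xi$ as a *label*. Changes of coordinates that preserve $Y$ preserve labels, and so does cutting and regluing along a curve transverse to $\xi$. Nevertheless, we construct a field and a finite sequence of such operations whose only net effect is to raise the labels of two saddles from $0$ to $1$. Closing up this sequence in the $t$-direction produces the index.

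The field is self-similar. It contains $12N$ small fields of the same kind, each of which raises labels by $1/N$, and it passes saddles from one to the next. There is room in the plane for all of them at scale $2/N$, and this makes $\mu$ differentiable. The same counting underlies Whitney's function which is not constant on a connected set of critical points [13]. To make the changes of coordinates differentiable, we move each generation more slowly than the previous one, much as Bowen and Franks [5] do with nested discs.

The paper is organized as follows. Section 2 introduces the cutting operations and shows that they can exchange the labels of saddles. Section 3 contains the self-similar construction, and Theorem 1.2 is proved in Section 4. Two standard facts on diffeomorphisms of the plane are deferred to Appendix A.

**Notation.**

- Points of $\mathbb R^3$ are written $(z,t)$, with $z=(x,y)$. A subset of the plane is identified with its product with the $t$-axis.
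- $S=[-1,1]^2$, and $S^\circ$ is its interior. Rectangles are closed, with sides parallel to the axes unless they have been rotated explicitly.
- A *homothety* is a map $z\mapsto z_0+rz$ with ratio $r>0$. A planar map acts on $\mathbb R^3$ by leaving $t$ fixed.
- For a $t$-independent map $E=(E_1,E_2)$ with values in $\mathbb R^2\times\mathbb R$, we set $|E|_1=\max(\sup\|DE_1\|,\sup\|DE_2\|)$, with Euclidean operator norms.
- $N\ge10^6$ is a fixed integer and $\lambda=2/N$. Constants may depend on $N$.

## 2. Preliminary material

### 2.1. States, markings and cuts

A *state* is a smooth vector field $V=\xi(z)+\mu(z)\partial_t$ on $\mathbb R^3$ that equals $\partial_y$ outside a compact subset of $S^\circ$. We call $\xi$ its planar part and write $Z(V)=\{\xi=0\}\subset\mathbb R^2$. The state is *vertical* on a set if $\xi$ is a positive multiple of $\partial_y$ there.

Let $\mathcal G$ be the group of smooth diffeomorphisms
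$$F(z,t)=(f(z),\,t+\tau(z))\tag{2.1}$$
that equal the identity outside a compact subset of $S^\circ$. It acts on states and preserves $\partial_t$.

We need to reserve some regions, in which smaller states will be inserted later.

**Definition 2.1.** Let $R_k\subset S$ be a list of at most $24N$ rectangles. A *marking* $m$ is a list of homotheties $m_k$ such that the *marked rectangles* $m_k(R_k)$ are disjoint and lie in $S^\circ$. A map $F\in\mathcal G$ *carries* $m$ to $m'$ if
$$F(m_k(z),t)=(m_k'(z),t)\qquad\text{for all }k\text{ and all }z\in R_k .$$
The marking is *standard* if $m_k(z)=z_k+\lambda z$, where the $z_k$ are distinct points of the grid $10\lambda\mathbb Z^2\cap[-\frac34,\frac34]^2$.

The grid has of the order of $N^2$ points, and $N\ge10^6$ leaves enough of them for all the choices made below.

A *transversal* of a marked state $(V,m)$ is a smooth curve $\gamma\colon\mathbb R\to\mathbb R^3$, with $\gamma(x)=(x,0,0)$ outside a compact subset of $(-1,1)$, whose projection to the plane is an embedding that maps $(-1,1)$ into $S^\circ$, is transverse to $\xi$, and misses the marked rectangles. A point of the plane *lies on* $\gamma$ if it belongs to this projection. If $\phi^s$ is the flow of $V$, the *flow box* of $\gamma$ is
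$$P(x,s,t)=\phi^s(\gamma(x))+(0,0,t).$$
It sends $\partial_s$ to $V$, and it is an embedding for $|s|$ small. The next two lemmas are proved in Appendix A.

**Lemma 2.2.** *Let $0<b<b'$ and $b\le\frac14$. Suppose that $P$ embeds $\{|x|<1,\ |s|\le b'\}$ in $S^\circ$, away from the marked rectangles. Then there is $\Psi\in\mathcal G$ that satisfies $\Psi\circ P=\mathrm{id}$ for $|s|\le b$ and carries $m$ to a standard marking. In particular, $\Psi_*V=\partial_y$ for $|y|\le b$.*

**Lemma 2.3.** *If $F\in\mathcal G$ carries a standard marking to a standard marking, then $F$ is joined to the identity by a smooth path in $\mathcal G$, each element of which acts on each marked rectangle as a planar isometry.*

We call such a path *rigid*.

**Definition 2.4.** Suppose that a band $|y|\le\eta$, with $\eta\le\frac14$, misses the marked rectangles, and that $V=\partial_y$ on it. Let $h$ be a diffeomorphism of $\mathbb R$ with support in $(-1,1)$. Let $\chi$ be a cut-off function with support in $(-\eta,\eta)$, equal to $1$ near $0$, and set
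$$G(x,y,t)=\big(x+\chi(y)(h(x)-x),\,y,\,t\big).\tag{2.2}$$
An *elementary cut* replaces $V$ by the state equal to $V$ for $y\le0$ and to $G_*V$ for $y\ge0$, and keeps the marking. An *isomorphism* replaces $(V,m)$ by $(F_*V,m')$, where $F\in\mathcal G$ carries $m$ to $m'$. We write $(V,m)\sim(V',m')$ if the second marked state is obtained from the first by finitely many such operations.

An elementary cut is undone, up to isomorphism, by a cut with $h^{-1}$ in a thinner band. Hence $\sim$ is an equivalence relation. It preserves the cardinality of $Z(V)$.

Given a transversal $\gamma$, we may apply the map $\Psi$ of Lemma 2.2, make an elementary cut with $h=g^{-1}$, and apply $\Psi^{-1}$. We call this *regluing along $\gamma$ by $g$*. It changes the field only in $P(\operatorname{supp}g\times(0,\eta)\times\mathbb R)$, where $\eta$ is as small as we please. The new orbit through $P(x,0,t)$ reaches $P(g(x),\eta,t)$ after time $\eta$.

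### 2.2. Deformations realized by cuts

Regluing appears to affect only the variable $x$. By tilting the transversal, however, it produces every small local perturbation.

**Lemma 2.5.** *Let $p\in S^\circ$ lie on a transversal of $(V,m)$. There are a neighbourhood $O$ of $p$ and a $C^\infty$ neighbourhood $\mathcal U$ of $V$ such that $(V',m)\sim(V'',m)$ for all states $V',V''\in\mathcal U$ that agree outside $O$.*

*Proof.* Use the flow box of the given transversal with respect to $V'$ as a system of coordinates, with $x$ shifted so that $p$ is the origin. Choose first $\delta>0$, then $O$ and $\mathcal U$, small enough. Then these coordinates are valid for $|s|\le7\delta$, the marked rectangles lie outside that strip, and $O$ is relatively compact in $\{|x|,|s|<2\delta\}$. In these coordinates $V'=\partial_s$, and $V''$ is as close to $\partial_s$ as we wish. Extend both by $\partial_s$ to all of $\mathbb R^3$.

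Consider any smooth $t$-independent field $W$ that equals $\partial_s$ outside the box $\Pi=\{|x|\le2\delta,\ |s|\le6\delta\}$, and whose orbits all run from $s=-\infty$ to $s=+\infty$. There are unique diffeomorphisms $\Omega_W^\pm$ that send $W$ to $\partial_s$ and equal the identity for $\pm s\ge6\delta$. The *transition map* $\Omega_W^+\circ(\Omega_W^-)^{-1}$ commutes with translations in $s$ and $t$, so it has the form
$$(x,s,t)\mapsto\big(h(x),\ s+\sigma(x),\ t+\theta(x)\big),\tag{2.3}$$
with $h-\mathrm{id}$, $\sigma$ and $\theta$ supported in $[-2\delta,2\delta]$. If $W$ and $W'$ have the same transition map, then
$$(\Omega^-_{W'})^{-1}\circ\Omega^-_W=(\Omega^+_{W'})^{-1}\circ\Omega^+_W .$$
This map sends $W$ to $W'$, commutes with translations in $t$, and is the identity outside $\Pi$. It therefore gives an isomorphism. So it is enough to obtain from $V'$, by regluing, a field with the same transition map (2.3) as $V''$.

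Take three transversals which, for $|x|\le2\delta$, are given by
$$\gamma_1(x)=(x,\,x-3\delta,\,0),\qquad\gamma_2(x)=(x,0,x),\qquad\gamma_3(x)=(x,\delta,0).$$
Continue them as graphs over $x$, in $|s|<6\delta$, that equal $(x,0,0)$ for $|x|\ge3\delta$. Reglue along them, in thin strips, by diffeomorphisms $g_1,g_2,g_3$ supported in $[-2\delta,2\delta]$. Orbits meet the three strips in this order, and the respective transition maps are
$$(g_1(x),\,s+g_1(x)-x,\,t),\qquad(g_2(x),\,s,\,t+g_2(x)-x),\qquad(g_3(x),s,t).$$
Their composition is (2.3) if
$$g_1=\mathrm{id}+\sigma,\qquad g_2\circ g_1=\mathrm{id}+\sigma+\theta,\qquad g_3\circ g_2\circ g_1=h .$$
These equations define diffeomorphisms, because $\sigma$ and $\theta$ are $C^1$-small. ∎

**Lemma 2.6.** *Let $(V_r)_{0\le r\le1}$ be a smooth path of states that is constant outside a compact set $K\subset S^\circ$. Suppose that, for every $r$, every point of $K$ lies on a transversal of $(V_r,m)$. Then $(V_0,m)\sim(V_1,m)$.*

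*Proof.* Fix $r$. Cover $K$ by finitely many of the neighbourhoods given by Lemma 2.5 for $V_r$, and take a subordinate partition of unity $(\chi_k)$ on $K$. If $r'$ is close to $r$, that lemma applies to any two consecutive states in the list
$$V_r+(\chi_1+\dots+\chi_k)(V_{r'}-V_r),\qquad k=0,1,\dots$$
Thus the class of $(V_r,m)$ is locally constant in $r$. ∎

A *block* is a closed disc or a rectangle in $S^\circ$. Given finitely many disjoint blocks, any other point of $S^\circ$ lies on the graph of a function in $C_c^\infty(-1,1)$, with values in $(-1,1)$, that misses them. Indeed, one can bypass each block along a slightly larger convex curve. Such a graph is a transversal if the state is vertical outside the blocks and the blocks contain the marked rectangles.

**Lemma 2.7.** *Let $V$ be vertical outside disjoint blocks $D_k$, which contain the marked rectangles of $m$. Let $a_k$ be homotheties such that the $a_k(D_k)$ are disjoint blocks, and let $m'$ be the corresponding image of $m$. If $V'$ is vertical outside the blocks $a_k(D_k)$, and equals $(a_k)_*V$ near $a_k(D_k)$ for each $k$, then $(V,m)\sim(V',m')$.*

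*Proof.* By shrinking the blocks, translating them and expanding them again, we join the identity to $a_k$ through homotheties $a_{k,r}$ that keep the blocks disjoint. Extend this motion from neighbourhoods of the blocks to a path $\Phi_r$ in $\mathcal G$. Glue the fields $(a_{k,r})_*V$ to $\partial_y$ by cut-off functions that move with the blocks. This gives states $V_r$ that are vertical outside the moving blocks.

The path $(\Phi_r^{-1})_*V_r$ is constant near the blocks and near $\partial S$, so Lemma 2.6 applies to it. That lemma also applies to the linear paths from $V$ to $V_0$ and from $V_1$ to $V'$. ∎

### 2.3. Exchanging saddles

A single saddle cannot be moved by Lemma 2.7, since a block surrounded by a vertical field has index zero. We use instead a configuration of four zeros which splits into two such blocks in two different ways.

Let $w(x,y)=y(x^2+y^2-1)$. Its critical points are nondegenerate. They are the *saddles* $(\pm1,0)$ and the *nodes* $(0,\pm1/\sqrt3)$. The node $(0,1/\sqrt3)$ is a local minimum, and we call it the *source*. Put
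$$\zeta=(\chi\,w_x,\ w_y),$$
where $0\le\chi\le1$, $\chi=1$ for $|z|\le2$, and $\chi=0$ for $|z|\ge3$. Then $\zeta w>0$ except at the four critical points, and $\zeta$ is vertical for $|z|\ge3$.

For small $\delta>0$ consider the curves $\Gamma_\pm=\{w=\pm\delta x\}$. The curve $\Gamma_\pm$ is the image of the $x$-axis under the diffeomorphism
$$z\mapsto e^{\pm i\vartheta(|z|)}z,\qquad\cot\vartheta(r)=\frac{r^2-1}{\delta},\quad0<\vartheta<\pi .\tag{2.4}$$

Both curves are transverse to $\zeta$. To see this for $|z|\le2$, note that they stay away from the nodes, and that near the saddles $|w|\ge\delta/2$ on them. Hence $|\nabla w|\ge c\sqrt\delta>\delta$ on them, and $\zeta(w\mp\delta x)\ge|\nabla w|(|\nabla w|-\delta)>0$. For $|z|\ge2$ we have $\zeta(w\mp\delta x)\ge w_y^2-\delta^2/4>0$.

The lower side $\{w\mp\delta x<0\}$ of $\Gamma_\pm$ contains exactly two zeros, the source and the saddle $(\pm1,0)$. In particular, any two zeros are separated by $\Gamma_+$ or by $\Gamma_-$.

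We make two adjustments, which preserve these properties. First, we modify $\zeta$ in small neighbourhoods of its zeros, away from $\Gamma_\pm$, so that it equals its linear part near each zero. Second, we cut off $\vartheta$ in $4\le r\le5$, where it is $C^1$-small, so that $\Gamma_\pm$ coincide with the $x$-axis for $|z|\ge5$.

Now undo (2.4) and straighten the direction of the field along the $x$-axis. We obtain compactly supported diffeomorphisms $\Theta_\pm$ such that $(\Theta_\pm)_*\zeta$ is vertical outside a compact set disjoint from the axis. This compact set lies in the interiors of two closed discs, one in each open half-plane. The lower disc contains the images of the source and of $(\pm1,0)$, and the upper disc contains the other two zeros. Fix a closed disc $D_0$, centred at $0$ and of radius larger than $5$, whose interior contains these discs and the supports of $\Theta_\pm$.

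**Definition 2.8.** A *port* of a state $\xi+\mu\partial_t$ is a disc $a(D_0)\subset S^\circ$, with $a$ a homothety, on which $\xi=\varphi\,a_*\zeta$. Here $\varphi>0$ away from the four zeros $z_k$ of $a_*\zeta$, while near each $z_k$
$$\varphi=\kappa_k|z-z_k|^2\quad(\kappa_k>0),\qquad\mu\text{ is constant.}$$
The constant is the *label* of $z_k$. The port is *balanced* if its two nodes have the same label and its two saddles have the same label.

**Proposition 2.9.** *Let $(V,m)$ and $(V',m')$ be marked states, each vertical outside $n$ balanced ports, which are disjoint from one another and from the marked rectangles. Assume that:*

1. *$V'=(m_k'\circ m_k^{-1})_*V$ near each $m'_k(R_k)$;*
2. *the two lists of node labels agree up to order, and so do the two lists of saddle labels.*

*Then $(V,m)\sim(V',m')$.*

*Proof.* We first show that the saddle labels of two ports can be exchanged. Apply the rescaled map $\Theta_+$ in both ports. By Lemma 2.7 we may exchange the contents of the two lower discs, using the homothety between the ports. This does not change the direction of the planar part. After undoing $\Theta_+$ we again have two ports, in which the labels of the sources and of the saddles $(1,0)$ have been exchanged. Now repeat with $\Theta_-$. The sources recover their labels, and the saddles $(-1,0)$ exchange theirs.

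Using these exchanges, and then Lemma 2.7 with the ports and the marked rectangles as blocks, we reduce to the following situation: $m=m'$, the states agree near the marked rectangles, and they have the same ports with the same labels.

Let $V_r=(1-r)V+rV'$. The planar parts of these states all have the same direction. We claim that every $p\in S^\circ$, other than a zero or a point of a marked rectangle, lies on a transversal. Call the image of $\{|z|\le3\}$ the core of a port. If $p$ is in no core, we take a graph that misses the cores and the marked rectangles. The curves $\Gamma_\pm$ of each port also extend to transversals, by graphs. If $p$ is in a core, its planar orbit either leaves the core or, since $w$ increases along it, joins two distinct zeros and so crosses $\Gamma_+$ or $\Gamma_-$. In either case an orbit segment inside the port joins $p$ to a transversal. The flow of the planar field, multiplied by a cut-off function supported in the port, moves that transversal to one through $p$. This proves the claim.

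Near a zero $z_k$, the planar part of $V_r$ is homogeneous of degree three, with coefficient $\kappa_k(r)>0$. Choose a path $\Phi_r$ in $\mathcal G$, with $\Phi_0=\mathrm{id}$ and supported near the zeros, that equals near $z_k$ the homothety of centre $z_k$ and ratio $(\kappa_k(0)/\kappa_k(r))^{1/2}$. Then $(\Phi_r^{-1})_*V_r$ is independent of $r$ near the zeros, the marked rectangles and $\partial S$. We conclude by Lemma 2.6. ∎

## 3. The self-similar construction

### 3.1. Schemes

Let $Q=[-\frac14,\frac14]\times[\frac14,\frac34]$, and let $D$ be the closed disc of centre $(0,-\frac12)$ and radius $\frac14$. Fix a state $V^\flat$ that has no $\partial_t$-component, equals $\partial_y$ outside $D$, and has $D$ as a port. Fix also a smooth function $0\le\omega\le1$, supported in $D$, equal to $1$ near the saddles and to $0$ near the nodes.

The following definitions involve three constants $J\in\mathbb N$, $b\in(0,\frac14)$ and $C_0\ge1$, which will be chosen in Subsection 3.2. A state is *straight* if it equals $\partial_y$ for $|y|\le b$. A map in $\mathcal G$ is a *slide* if it has the form $(h(x),y,t)$ for $|y|\le b$.

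**Definition 3.1.** A *scheme of order $q$* consists of states $V_0,\dots,V_L$ and maps $F_1,\dots,F_L\in\mathcal G$. Its *steps* $(V_{k-1},F_k,V_k)$ are grouped into $p_q=6J2^q$ consecutive *rounds*. Each round consists of $2^q$ steps called *moves*, one step called a *cut*, and $2^q$ further moves. We require that:

- at a cut, $V_{k-1}$ and $V_k$ are straight and $F_k$ is a slide;
- $V_0=V^\flat$ outside $Q$, and $V_L=V_0+\omega\,\partial_t$.

The *error* of a move is $\sup|DF_k\,V_{k-1}-V_k\circ F_k|$. The error of a cut is defined in the same way, with $F_k$ replaced by the identity on $\{y<0\}$. The largest error of a scheme $\mathcal S$ is denoted by $e(\mathcal S)$.

The *trivial scheme* $\mathcal T_q$ has $F_k=\mathrm{id}$ for all $k$ and $V_k=V^\flat$ for $k<L$. Its error is $1$. Our aim is to remove the error, at the price of smoothness.

**Proposition 3.2.** *There exist $\alpha>0$ and a scheme, with states and maps of class $C^{1,\alpha}$ instead of $C^\infty$, whose error is zero and which satisfies*
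$$|F_k-\mathrm{id}|_1\le\tfrac12\quad\text{for all }k,\qquad\dim_HZ(V_0)\le\frac{\log(24N)}{\log(N/2)} .$$

For two schemes $\mathcal S,\tilde{\mathcal S}$ of the same order, set
$$d_s(\mathcal S,\tilde{\mathcal S})=\max_k|V_k-\tilde V_k|_1,$$
$$d_m(\mathcal S,\tilde{\mathcal S})=\max\Big\{\max_k|F_k-\tilde F_k|_1,\ \ C_0\max_{\text{cuts}}\sup|h_k'-\tilde h_k'|\Big\},$$
where $h_k,\tilde h_k$ are the functions defining the slides. A scheme of order $q$ is *small* if its $d_m$-distance from $\mathcal T_q$ is at most $\frac12$. Let $\|\mathcal S\|_2$ be the largest absolute value of a second derivative of its states and maps.

**Lemma 3.3.** *One can choose $J,b,C_0$, a constant $C$ and, for each $q\ge0$, a map $\mathcal R$ from small schemes of order $q+1$ to schemes of order $q$, with the following properties.*

1. *$d_s(\mathcal R\mathcal S,\mathcal R\tilde{\mathcal S})\le\frac12d_s(\mathcal S,\tilde{\mathcal S})$ and $d_m(\mathcal R\mathcal S,\mathcal R\tilde{\mathcal S})\le d_m(\mathcal S,\tilde{\mathcal S})$.*
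2. *$d_s(\mathcal R\mathcal T_{q+1},\mathcal T_q)\le C$ and $d_m(\mathcal R\mathcal T_{q+1},\mathcal T_q)\le C2^{-q}$.*
3. *$e(\mathcal R\mathcal S)\le\frac12e(\mathcal S)$ and $\|\mathcal R\mathcal S\|_2\le C(1+\|\mathcal S\|_2)$.*
4. *For each state of $\mathcal R\mathcal S$ there are at most $24N$ rectangles, possibly rotated, on each of which its planar part is half the image of the planar part of a state of $\mathcal S$ under a similarity of ratio $\lambda$. Elsewhere it equals a state whose planar part has finitely many zeros. This last state, the rectangles, the similarities and the indices of the states used do not depend on $\mathcal S$.*

We first show how the lemma implies the proposition.

*Proof of Proposition 3.2.* Fix $q_0$ with $2C2^{-q_0}\le\frac12$. For $n\ge q\ge q_0$, define $\mathcal S_q^n=\mathcal R^{n-q}\mathcal T_n$. By (1), (2) and descending induction on $q$, we have $d_m(\mathcal S^n_q,\mathcal T_q)\le2C2^{-q}$. So all these schemes are small and the definition makes sense. Again by (1) and (2),
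$$d_s(\mathcal S_q^{n+1},\mathcal S_q^n)\le C2^{q-n},\qquad d_m(\mathcal S_q^{n+1},\mathcal S_q^n)\le C2^{-n}.$$
By (3), $e(\mathcal S_q^n)\le2^{q-n}$ and $\|\mathcal S_q^n\|_2\le C_1^{n+1}$ for some $C_1>1$.

The differences of corresponding states and maps are supported in $S$. By interpolation, for fixed $q$, their $C^{1,\alpha}$ norms are $O\big((2^{-(1-\alpha)}C_1^\alpha)^n\big)$. This is summable for small $\alpha>0$. Hence $\mathcal S^n_q$ converges in $C^{1,\alpha}$ to a limit $\mathcal S_q$ with zero error. The limit maps satisfy $|F_k-\mathrm{id}|_1\le\frac12$, so they are diffeomorphisms. The conditions of Definition 3.1 pass to the limit. States and maps remain equal to $\partial_y$ and to the identity outside $S^\circ$, which is all we shall use about their supports.

Property (4) also passes to the limit, and relates $\mathcal S_q$ to $\mathcal S_{q+1}$. Iterating it $k$ times, we cover the set $Z$ of any state of $\mathcal S_{q_0}$ by a finite set and at most $(24N)^k$ sets of diameter at most $3\lambda^k$. This gives the bound on the dimension. ∎

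### 3.2. Proof of Lemma 3.3

For a homothety $a$ of ratio $r$, let $A(z,t)=(a(z),\lambda t)$. For a $t$-independent field $E=\xi+\mu\partial_t$ and for $F\in\mathcal G$, set
$$E^a=\tfrac12A_*E,\qquad F^a=A\circ F\circ A^{-1}.$$
Explicitly, $E^a(a(z))=\frac r2\xi(z)+\frac1N\mu(z)\partial_t$. Thus labels are divided by $N$. If $r=\lambda$, then $A$ is a homothety of $\mathbb R^3$, and therefore
$$|E^a|_1=\tfrac12|E|_1,\qquad|F^a-\tilde F^a|_1=|F-\tilde F|_1 .\tag{3.1}$$
If $F$ carries $m$ to $m'$ and $E$ is supported in $R_k$, then $F_*(E^{m_k})=E^{m'_k}$.

**Step 1: inserting smaller states.** Choose homotheties $a_{ij}$, for $0\le i<N$ and $0\le j<12$, of a common small ratio $r_0$, such that the squares $a_{ij}(S)$ are disjoint, lie in the interior of $Q$, and are centred on the line $y=\frac12$. Let $B$ be a state that equals $V^\flat$ outside $Q$, is vertical in $Q$, and satisfies
$$B=\frac{r_0}2\,\partial_y+\frac iN\,\partial_t\qquad\text{near }a_{ij}(S).$$
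For a list of states $W=(W_0,\dots,W_{11})$, put
$$B[W]=B+\sum_{i,j}(W_j-\partial_y)^{a_{ij}} .$$
On $a_{ij}(S)$ this field equals $W_j^{a_{ij}}+\frac iN\partial_t$.

The squares $a_{ij}(S)$ are too small for (3.1), so we enlarge them. Let $(m_{ij})$ be a standard marking by copies of $S$ in the interior of $Q$ that uses only even rows of the grid. By the disc theorem there is $\Phi\in\mathcal G$, supported in $Q$, that carries $(a_{ij})$ to $(m_{ij})$. Set
$$H[W]=\Phi_*B[W]=\Phi_*B+\sum_{i,j}(W_j-\partial_y)^{m_{ij}} .$$
This state equals $V^\flat$ outside $Q$, so it is straight for any $b<\frac14$.

**Step 2: the exchange.** Consider the states
$$B_0=B[\partial_y,\dots,\partial_y,\,V^\flat+\omega\partial_t],\qquad B_1=B[V^\flat,\,\partial_y,\dots,\partial_y]+\omega\partial_t .$$
In $B_0$ mark the rectangles $a_{ij}(S)$ for $j\le10$, and $a_{i,11}(Q)$. In $B_1$ mark, in the same order, $a_{i,j+1}(S)$ for $j\le10$, and $a_{i,0}(Q)$.

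Both states are vertical outside $N+1$ balanced ports. Listing $D$ first, the node labels of both are $0;\,0,\frac1N,\dots,\frac{N-1}N$. The saddle labels are
$$0;\ \tfrac1N,\tfrac2N,\dots,1\quad\text{for }B_0,\qquad\qquad1;\ 0,\tfrac1N,\dots,\tfrac{N-1}N\quad\text{for }B_1 .$$
Near corresponding marked rectangles, which are translates of each other, the two states equal the same constant field. Proposition 2.9 therefore gives a chain of isomorphisms and elementary cuts from $\Phi_*B_0$ to $\Phi_*B_1$.

We may assume that isomorphisms and cuts alternate. We may also assume that all markings in the chain are standard. To arrange this, conjugate each cut by a map that is the identity on its band and makes the marking standard (Lemma 2.2).

Let $J$ be the number of operations in the chain. Choose $b$ so small that all their cut-off functions $\chi$ equal $1$ on $[-b,b]$. Then all states of the chain are straight. Join each isomorphism to the identity by a rigid path (Lemma 2.3). Join each map (2.2) to the identity by the slides $G_r$ obtained on replacing $h$ with $\mathrm{id}+r(h-\mathrm{id})$.

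**Step 3: making many cuts at once.** Let $\gamma(x)=(x,g(x),0)$, where $g\in C_c^\infty(-1,1)$, $0\le g\le\frac12$, and $g=\frac12$ on $[-\frac14,\frac14]$. This graph is transverse to the planar part of $B$, and it crosses each $a_{ij}(S)$ along its middle line. If $x_{ij}$ is the abscissa of the centre of that square, the flow box of $\gamma$ for $B$ satisfies
$$P(x_{ij}+r_0x,\,s,\,t)=\big(a_{ij}(x,\tfrac s2),\ t+\tfrac iNs\big)\qquad(|x|\le1,\ |s|\le2).\tag{3.2}$$

Let $S^\pm=S\cap\{\pm y\ge b\}$. By (3.2), the image of $\{|s|\le\frac32b\}$ misses the $24N$ rectangles $a_{ij}(S^\pm)$. After decreasing $b$ if necessary, Lemma 2.2 gives $\Psi\in\mathcal G$ with $\Psi\circ P=\mathrm{id}$ for $|s|\le b$, which carries this marking to a standard marking $(m^\pm_{ij})$. The value of $b$ is now fixed.

The map $\Psi\circ\Phi^{-1}$ is joined to the identity by a path $\Psi_r$ that is rigid on the rectangles $m_{ij}(S^\pm)$. Indeed, we first translate each $m_{ij}(S^+)$ up to the next row of the grid, which is free, and then apply Lemma 2.3.

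If all the $W_j$ are straight, then $W_j-\partial_y=E_j^++E_j^-$ with $E_j^\pm$ supported in $S^\pm$. In that case the state
$$H^*[W]:=(\Psi_1)_*H[W]=\Psi_*B+\sum_{i,j,\pm}(E_j^\pm)^{m^\pm_{ij}}$$
is straight. Given slides $G_0,\dots,G_{11}$, with functions $h_j$, let $G^\sharp$ be the product of the maps $G_j^{a_{ij}}$, which have disjoint supports. Set
$$G^*=\Psi\circ G^\sharp\circ\Psi^{-1}.$$
By (3.2), $G^*$ is a slide. Its function $h^*$ is given by $h^*(x_{ij}+r_0x)=x_{ij}+r_0h_j(x)$ for $|x|\le1$, and is the identity elsewhere. Hence, for a second list of slides,
$$\sup|(h^*)'-(\tilde h^*)'|=\max_j\sup|h_j'-\tilde h_j'| .\tag{3.3}$$

On $m_{ij}^\pm(S^\pm)$ we have $G^*=G_j^{m^\pm_{ij}}$. On the image under $\Psi$ of $a_{ij}(S\cap\{|y|\le b\})$, the map $G^*$ is the conjugate of $(h^*(x),y,t)$ by the fixed smooth map $\Psi$. Elsewhere it is the identity. By (3.1) and the chain rule, there is $C_0\ge1$, depending only on $\Psi$, such that
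$$|G^*-\tilde G^*|_1\le\max_j\max\big\{|G_j-\tilde G_j|_1,\ C_0\sup|h_j'-\tilde h_j'|\big\}\tag{3.4}$$
whenever $|h_j'|,|\tilde h_j'|\le2$. This defines $C_0$.

Suppose that $(W_j,G_j,W_j')$ are cuts. Then $(H^*[W],G^*,H^*[W'])$ is a cut. Its error vanishes outside the rectangles $m^\pm_{ij}(S^\pm)$, because a slide preserves $\partial_y$ on the band $|y|\le b$. On these rectangles it is at most $\lambda/2$ times the largest error of the given cuts. Here we use that $m^+_{ij}(S^+)$ lies above the band and $m^-_{ij}(S^-)$ below it.

**Step 4: definition of $\mathcal R$.** Let $\mathcal S$ be a small scheme of order $q+1$. Divide its rounds into twelve consecutive parts, numbered $0,\dots,11$, of $p_{q+1}/12=p_q/6$ rounds each. Let $W^{(j)}$ be its state after the first $j$ parts. The scheme $\mathcal R\mathcal S$ starts from
$$V_0=H[W^{(0)},\dots,W^{(11)}].$$

In the first half of $\mathcal R\mathcal S$, the twelve parts run in parallel, part $j$ in the squares $m_{ij}(S)$. Twelve simultaneous moves $(W_j,F_j,W_j')$ give the move
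$$\Big(H[W],\ \prod_{i,j}F_j^{m_{ij}},\ H[W']\Big).\tag{3.5}$$
Twelve simultaneous rounds of $\mathcal S$ give three rounds of $\mathcal R\mathcal S$:

- The first consists of the first $2^{q+1}$ moves (3.5), with a trivial cut inserted in the middle.
- The second passes from $H[W]$ to $H^*[W]$ along $\Psi_r$, in $2^q$ equal increments of $r$. It then makes the cut $G^*$ of Step 3, and returns from $H^*[W']$ to $H[W']$ along the reversed path.
- The third consists of the last $2^{q+1}$ moves (3.5), again with a trivial cut in the middle.

This takes $p_q/2$ rounds and ends at $H[W^{(1)},\dots,W^{(12)}]$.

By Definition 3.1, there is a field $E$ supported in $Q$ such that
$$W^{(0)}=V^\flat+E,\qquad W^{(12)}=V^\flat+\omega\partial_t+E .$$
So the state we have reached is $\Phi_*B_0$, with the fields $(W^{(j+1)}-\partial_y)^{m_{ij}}$ for $j\le10$, and $E^{m_{i,11}}$, added in its marked rectangles.

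In the second half we apply the chain of Step 2, which carries the added fields along. Each isomorphism takes one round: we follow its rigid path in the first $2^q$ moves, in equal increments, and the remaining steps are trivial. Each elementary cut takes $2^q$ rounds, with trivial moves and with the slides $G_{k/2^q}\circ G_{(k-1)/2^q}^{-1}$. All these steps have zero error. They use at most $J2^q\le p_q/2$ rounds, and we fill the rest with trivial rounds. By the choice of $B_1$ and of its marking, the final state is
$$H[W^{(0)},\dots,W^{(11)}]+\omega\partial_t=V_0+\omega\partial_t .$$
Thus $\mathcal R\mathcal S$ is a scheme of order $q$.

**Step 5: estimates.** Each state of $\mathcal R\mathcal S$ is the sum of a background and at most $24N$ inserted fields with disjoint supports. The background does not depend on $\mathcal S$. It belongs to one of finitely many smooth paths of states, fixed in Steps 1–3 independently of $q$, and its planar part has finitely many zeros. Each inserted field is obtained from $W-\partial_y$, for a state $W$ of $\mathcal S$, by restricting to $S$, $S^\pm$ or $Q$, rescaling with ratio $\lambda$, and applying a planar isometry. On the corresponding rectangle, the planar part of the background is the image of $\partial_y$ under the same operations. This proves (4). Together with (3.1), it also proves the assertions on $d_s$.

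The maps of $\mathcal R\mathcal S$ are of three kinds: products as in (3.5), slides $G^*$, and maps that do not depend on $\mathcal S$. By (3.1), (3.3) and (3.4), $\mathcal R$ does not increase $d_m$. A map of the third kind is either the identity or an increment of length $2^{-q}$ along one of finitely many fixed smooth paths in $\mathcal G$. It is therefore within $C2^{-q}$ of the identity in $C^2$. When $\mathcal S=\mathcal T_{q+1}$, the maps of the first two kinds are the identity. This completes the proof of (1) and (2).

Errors occur only at steps of the first two kinds, where they are at most $\frac\lambda2e(\mathcal S)$. Finally, the first derivatives of the maps of a small scheme are bounded, so the chain rule gives $\|\mathcal R\mathcal S\|_2\le C(1+\|\mathcal S\|_2)$. This proves (3). ∎

## 4. Proof of Theorem 1.2

Choose $N$ so large that $\log(24N)/\log(N/2)\le1+\varepsilon$, and take the scheme of Proposition 3.2. Write $V=V_0$ and $Z=Z(V)$, and let $\sigma_\pm$ be the two saddles in $D$. Their label is $0$, and $\omega$ vanishes near $Z\setminus\{\sigma_\pm\}$.

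**Step 1: a single map.** For continuous $t$-independent fields equal to $\partial_y$ outside $S$, write $W\simeq W'$ if they are joined by a homotopy of such fields that all have the same set $Z(W)$ and coincide on a fixed neighbourhood of it. This relation is preserved by $C^1$ diffeomorphisms of the form (2.1) supported in $S$.

At a move we have $(F_k)_*V_{k-1}=V_k$. At a cut, replace $F_k$ by the $C^{1,\alpha}$ diffeomorphism that equals the identity for $y\le0$, equals $F_k$ for $y\ge b$, and is given in between by
$$\big(x+\chi(y)(h_k(x)-x),\,y,\,t\big),$$
where $\chi$ increases smoothly from $0$ near $y=0$ to $1$ near $y=b$. The new map sends $V_{k-1}$ to a field that equals $V_k$ outside the band $0\le y\le b$. In the band both fields have $y$-component $1$. So the linear homotopy shows that $(F_k)_*V_{k-1}\simeq V_k$.

The composition $F=(f,\,t+\tau)$ of all these maps is a $C^{1,\alpha}$ diffeomorphism, and
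$$F_*V\simeq V+\omega\,\partial_t .\tag{4.1}$$
Each factor is isotopic to the identity along the linear path, so $f$ is isotopic to the identity.

**Step 2: the suspension.** Choose $T$ with $T-\tau\ge5$. Let $\hat M$ be the quotient of $\mathbb R^3$ by the group generated by
$$(z,t)\mapsto(f(z),\ t+\tau(z)-T).$$
It is a $C^{1,\alpha}$ manifold with fundamental domain $\{0\le t\le T-\tau(z)\}$. As a mapping torus of $f$, it is $C^1$-diffeomorphic to $\mathbb R^2\times\mathbb S^1$. The field $\hat Y=\partial_t$ descends to it. Define a continuous field $W$ on $\hat M$ by
$$W=\begin{cases}F_*V&0\le t\le1,\\ \text{the homotopy (4.1) at time }t-1&1\le t\le2,\\ V+(3-t)\,\omega\,\partial_t&2\le t\le3,\\ V&3\le t\le T-\tau(z),\end{cases}$$
and put $\hat X=W-\frac12\hat Y$.

Let $\mathcal N$ be an open neighbourhood of $Z\setminus\{\sigma_\pm\}$ on which $\omega=0$ and the homotopy is constant. Let $M_0\subset\hat M$ be the image of the open set
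$$\{3<t<T-\tau(z)+1\}\ \cup\ \big(\mathcal N\times(0,4)\big).$$
On this set the lift of $W$ equals $V$. Hence $M_0$ is covered by charts in which
$$\hat X=V-\tfrac12\partial_t,\qquad\hat Y=\partial_t .\tag{4.2}$$
In these charts the fields are of class $C^{1,\alpha}$ and commute. Their collinearity locus is locally $Z\times\mathbb R$, so it has dimension at most $2+\varepsilon$.

**Step 3: the index.** All zeros of $\hat X$ lie over $Z$. The only points over $Z$ that are not in $M_0$ are those of $\{\sigma_\pm\}\times[1,3]$. There the $t$-component of $W$ is $\min(1,3-t)$. So $\hat X$ has exactly two zeros outside $M_0$, namely $(\sigma_\pm,\frac52)$. Near each of them, $\hat X$ is the product of a planar saddle and the field $(\frac52-t)\partial_t$. Each is therefore isolated, with index $(-1)(-1)=1$. The remaining zeros form a compact set $K\subset M_0$.

The total index of $\hat X$ is zero. Indeed, $f_*\partial_y$ is a nowhere vanishing planar field, equal to $\partial_y$ outside $S$. Taking a continuous logarithm, we join it to $\partial_y$ through fields with the same two properties. Interpolating the $t$-components linearly, we join $F_*\partial_y$ to $\partial_y$. As in Step 2, this homotopy defines a continuous field on $\hat M$, now with nowhere vanishing planar part. After subtracting $\frac12\hat Y$, it has no zeros and agrees with $\hat X$ outside a compact set.

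By additivity, the index of $\hat X$ in any compact neighbourhood of $K$ in $M_0$ is $-2$.

**Step 4: Euclidean coordinates.** The changes between the charts (4.2) are only $C^{1,\alpha}$. We still need one smooth structure in which both fields are $C^{1,\alpha}$. The argument is in the spirit of Hart's smoothing of generators [7].

Let $\mathcal A$ be the class of functions $u$, on open subsets of $M_0$, such that $u$, $\hat Xu$ and $\hat Yu$ are locally $C^{1,\alpha}$. It contains the coordinate functions of the charts (4.2). By the chain rule, it contains every smooth function of finitely many of its elements. In particular, it contains finite partitions of unity near $K$, subordinate to these charts.

Let $\iota\colon\hat M\to\mathbb R^3$ be a $C^1$ embedding. Mollify it in the charts (4.2) and glue the results by such a partition of unity. On a compact neighbourhood of $K$, this gives a map $\tilde\iota$ with components in $\mathcal A$, as $C^1$-close to $\iota$ as we wish. Hence $\tilde\iota$ is a $C^{1,\alpha}$ diffeomorphism from a smaller open neighbourhood of $K$ onto an open set $M\subset\mathbb R^3$. The fields
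$$X=\tilde\iota_*\hat X=(\hat X\tilde\iota)\circ\tilde\iota^{-1},\qquad Y=\tilde\iota_*\hat Y=(\hat Y\tilde\iota)\circ\tilde\iota^{-1}$$
are of class $C^{1,\alpha}$, and $Y$ vanishes nowhere. Commutation of local flows, Hausdorff dimension and the index are all invariant under $C^1$ diffeomorphisms. The theorem follows, with $U$ any compact neighbourhood of $\tilde\iota(K)$ in $M$. ∎

**Remark 4.1.** The cuts change the way in which the orbits of $\xi$ connect its zeros, and in the suspension they are replaced by regions that we remove from the manifold. This is why the construction gives only local flows. The exponent $\alpha$ comes from the interpolation in Proposition 3.2, and we have not tried to optimize it. The construction gives no information about fields of class $C^2$.

## Appendix A. Diffeomorphisms of the plane

We use the following classical results. Here $\mathcal D$ is the group of compactly supported diffeomorphisms of an open rectangle.

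- The group $\mathcal D$ is connected by smooth paths (Smale [12]).
- It acts transitively on the orientation-preserving embeddings of a finite disjoint union of closed discs or rectangles (the disc theorem, see [8, Chapter 8]).
- The restriction map from $\mathcal D$ to this space of embeddings is a fibration (Palais [11], Cerf [6]).

*Proof of Lemma 2.2.* The map $P$ has the form $(p(x,s),\,t+\theta(x,s))$, and it is the identity for $|x|$ close to $1$. By the smooth Schoenflies theorem and the uniqueness of tubular neighbourhoods, the restriction of $p$ to $|s|\le b$ extends to a diffeomorphism compactly supported in $S^\circ$. Extend $\theta$ by a cut-off function, and take the inverse of the resulting element of $\mathcal G$.

This inverse sends the marked rectangles into the two open rectangles $S^\circ\cap\{\pm y>b\}$. By the disc theorem, we may compose it with diffeomorphisms supported there, so that its planar part carries $m$ to a standard marking. Finally, we compose with a map $(z,t+\tau(z))$, supported away from the band, that removes the shift of $t$ on the marked rectangles. ∎

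*Proof of Lemma 2.3.* Write $F=(f,t+\tau)$. Since $\tau=0$ on the marked rectangles, it suffices to find a suitable planar isotopy $f_r$ and to take $(f_r,\,t+r\tau)$.

Each of the $n$ marked rectangles lies in the disc of radius $2\lambda$ about its grid point. These discs can be translated between the rows and columns of the grid without meeting one another, and there are free grid points. Composing $f$ on both sides with extensions of such motions, we may assume that $f$ fixes the marked rectangles pointwise. We may also assume that their grid points are consecutive vertices of a simple path along the grid.

An isotopy from the identity to $f$ restricts to a loop in the space of embeddings of the marked rectangles. This space, like that of the surrounding discs, is homotopy equivalent to the product of $SO(2)^n$ with the configuration space of $n$ ordered points in the plane. Its fundamental group is the product of $\mathbb Z^n$ with the pure braid group.

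Every element of this group is represented by an isometric motion of the discs. For the factor $\mathbb Z^n$, rotate each disc about its centre. A pure braid is a product of half-twists of consecutive points [2]. Each half-twist is realized by translating two adjacent discs along the circle of radius $5\lambda$ through their centres. This circle stays at distance greater than $6\lambda$ from all other grid points, so the discs remain disjoint.

By the homotopy lifting property, the isotopy can be deformed, with its endpoints fixed, to a smooth isotopy that restricts to an isometric motion. ∎
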